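# Length spectrum Teichmüller spaces beyond bounded pants decompositions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Hyperbolic surfaces are oriented and metrically complete unless stated otherwise, and their boundary, if any, consists of closed geodesics. Let $X_0$ be connected and of infinite type. For marked surfaces put

$$d_{ls}(X,X')=\tfrac12\sup_\gamma\left|\log\frac{l_\gamma(X)}{l_\gamma(X')}\right|,$$

where $\gamma$ ranges over simple closed geodesics, including boundary components. Markings respect cusps and are taken up to homotopy. The *length spectrum Teichmüller space* $T_{ls}(X_0)$ consists of the marked surfaces at finite distance from $X_0$. It contains the quasiconformal Teichmüller space $T_{qc}(X_0)$.

### Previous results

Alessandrini, Liu, Papadopoulos and Su recorded the contractibility of $T_{ls}$ as an open question [ALPS1]. The strongest results I know on its structure are the following.

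- Šarić [Š], building on [ALPS2], proved that if $X_0$ has an **upper bounded pants decomposition**, then normalized Fenchel–Nielsen coordinates give a locally bi-Lipschitz homeomorphism $T_{ls}(X_0)\to\ell^\infty$. He also described the closure of $T_{qc}(X_0)$.
- Kinjo [Ki1, Ki2] proved that $d_{ls}$ and the Teichmüller metric are locally bi-Lipschitz equivalent if the injectivity radius is bounded **above and below** away from the cusps. Such surfaces need not have an upper bounded pants decomposition.

For $T_{qc}$, Šarić and Whitney [ŠW] gave global shear coordinates when $X_0$ has a bounded ideal triangulation with vertices at cusps. This hypothesis also excludes arbitrarily short geodesics. Fletcher [Fl] proved that the unreduced quasiconformal Teichmüller space of *every* infinite-type surface is locally bi-Lipschitz to $\ell^\infty$.

### New results

We require neither a bounded pants decomposition nor a lower bound on lengths. We assume only an upper bound on the injectivity radius:

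> **(U)** For some $M$, every point of $X_0$ lies on a noncontractible loop of length at most $M$, and every boundary component has length at most $M$.

**Theorem A.** *If $X_0$ satisfies (U), there is a homeomorphism $F:T_{ls}(X_0)\to\ell^\infty$ such that $F$ and $F^{-1}$ are Lipschitz on bounded sets. In particular, $T_{ls}(X_0)$ is contractible.*

Corollary 5 describes $T_{qc}(X_0)$ and its closure in the same generality.

In view of Fletcher's theorem, one might expect the local statement to hold without any hypothesis. It does not, and (U) cannot be replaced by any unbounded growth condition.

**Theorem B.** *Every connected orientable surface of infinite genus without boundary has a complete hyperbolic structure $X_0$, with Fuchsian group of the first kind, such that no nonempty open subset of $T_{ls}(X_0)$ is bi-Lipschitz homeomorphic to an open subset of $\ell^\infty$.*

*Given any nondecreasing unbounded function $\omega:[0,\infty)\to[0,\infty)$, one can also arrange that $\operatorname{inj}(x)\le C+\omega(d(x,x_0))$ for all $x$.*

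For these surfaces, $T_{ls}(X_0)$ and $T_{qc}(X_0)$, with their respective metrics, are nowhere locally bi-Lipschitz equivalent. I do not settle contractibility for arbitrary $X_0$, and I do not claim that (U) is necessary for the conclusion of Theorem A.

### Theorem A strictly extends the known cases

An upper bounded pants decomposition implies (U). Indeed, a pair of pants has area $2\pi$, so each of its points is within distance $2$ of a cuff or lies on a noncontractible loop of length at most $4$.

For a surface covered by none of [Š, Ki2, ŠW], take

$$X_0=\mathbb C\setminus\big(\mathbb Z[i]\cup\{n+2^{-n}:n\ge1\}\big).$$

Its hyperbolic density is at most $2/\rho(z)$, where $\rho(z)\le1$ is the Euclidean distance to a nearest puncture $q$. Some circle about $q$ of radius between $\rho(z)/2$ and $\rho(z)$ stays at distance at least $c\rho(z)$ from all punctures. Joining $z$ to it radially proves (U). The geodesics around the pairs $\{n,n+2^{-n}\}$ have lengths tending to zero.

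In any pants decomposition, passing repeatedly across outer cuffs gives cuffs enclosing arbitrarily many punctures. Their lengths are unbounded, because the hyperbolic density is at least that of $\mathbb C\setminus\mathbb Z[i]$, which has a positive lower bound.

We use the collar lemma and hyperbolic trigonometry [Bu] freely.

## 2. A bounded decomposition

Assume (U). Choose a maximal family $\mathcal A$ of disjoint simple closed geodesics of length at most $M$ that includes the boundary components. It is locally finite by the collar lemma. Let $\mathcal A^\circ$ be its set of interior curves, and cut along these to obtain a possibly disconnected surface $Y_0$.

Call the boundary geodesics and cusps of $Y_0$ *vertices*, and denote their set by $V$. For $v\in V$, let $l_v$ be its length, which is zero at a cusp, and put $a_v=\sinh(l_v/2)$.

### Collars

The following notation treats cusps and short geodesics uniformly. Identify Minkowski space with $\mathfrak{sl}_2(\mathbb R)$, with $\langle A,B\rangle=\frac12\operatorname{tr}AB$, and work in the universal cover of a component of $Y_0$.

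For a lifted vertex $v$, let $n_v$ be the traceless part of an $SL_2$ matrix representing a generator of its stabilizer. Choose the sign so that $y_v=-\langle\,\cdot\,,n_v\rangle$ is nonnegative on the cover. Then $\langle n_v,n_v\rangle=a_v^2$.

For a boundary geodesic, $y_v=a_v\sinh d(\cdot,v)$. For a cusp, $2y_v$ is the length of the closed horocycle through the point. In both cases the generator moves a point by $2\operatorname{arcsinh}\sqrt{a_v^2+y_v^2}$, and the metric near $v$ is

$$\frac{dy^2}{a_v^2+y^2}+\frac{l_v^2}{a_v^2}(a_v^2+y^2)\,d\theta^2,\qquad\theta\in\mathbb R/\mathbb Z.\tag{1}$$

At a cusp, read $l_v/a_v=2$. The collar lemma says that the regions $\{y_v<1\}$ are pairwise disjoint. Let $\mathcal C_v$ be the smaller collar $\{y_v\le\frac12\}$ in the surface.

### Hexagons

Realize the edges of a topological ideal triangulation with vertex set $V$ by geodesics orthogonal to the boundary or running into cusps. They cut the surface into right-angled hexagons, in which a cusp replaces a boundary side. Removing the collars $\mathcal C_v$ leaves compact *truncated hexagons*.

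The line containing a lifted edge that does not end at the lift $v$ misses $\{y_v<1\}$. Otherwise it would cross its translate by the generator at $v$.

For an edge $e$ with lifted endpoints $v,v'$, put $p_e=-\langle n_v,n_{v'}\rangle$. When both endpoints are geodesics, $p_e=a_va_{v'}\cosh l_e$. The edge and its endpoints determine a pair of pants. Write $c_\gamma=\cosh(l_\gamma/2)$.

If the endpoints are distinct in $Y_0$ and $\gamma$ is the third cuff, the hexagon formula gives

$$p_e=c_\gamma+c_vc_{v'}.\tag{2}$$

If $e$ is a loop at $v$ and the other cuffs are $\gamma_1,\gamma_2$, then

$$p_e=a_v^2+2\big(c_{\gamma_1}^2+c_{\gamma_2}^2+2c_{\gamma_1}c_{\gamma_2}c_v\big).\tag{3}$$

Both formulas allow cusps. In particular,

$$p_e\ge a_va_{v'}+2.\tag{4}$$

**Lemma 1.** *The surface $Y_0$ has an ideal triangulation with bounded valence and $\sup_e p_e<\infty$.*

The proof uses the Voronoi construction of Bowditch–Epstein [BE]. Related hexagon decompositions appear in [Ki1] and, for finite-type surfaces, in [Sh].

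*Proof.* We first show that $\min_v y_v\le M_1$ everywhere, with $M_1$ depending only on $M$. A shortest noncontractible loop at $x$ is simple and has length at most $M$. If it meets $\mathcal A$, then $x$ is within $M$ of $\partial Y_0$. Otherwise, maximality of $\mathcal A$ forces the loop to be peripheral in $Y_0$, and the displacement formula bounds some $y_v(x)$.

Next, only boundedly many regions $\{y_v\le M_1\}$ meet a ball of any fixed radius. Indeed, by (1), each of them supplies a disc of definite radius in $\{\frac12<y_v<1\}$ at bounded distance from the ball, and these discs are disjoint.

Consider the cells

$$\{x:y_v(x)\le y_{v'}(x)\text{ for all }v'\}.$$

They are locally finite, and they are convex because the $y_v$ are linear. The cell of $v$ lies between $\{y_v\le1\}$ and $\{y_v\le M_1\}$ and is a union of perpendiculars to $v$. Its quotient is therefore an annulus, and the frontiers of the cells project to a spine of $Y_0$.

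The arcs dual to this spine cut $Y_0$ into polygons, one for each vertex of the spine. Add diagonals to obtain a triangulation.

If an edge joins $v$ to $v'$, there is a point $x$ with $y_v(x),y_{v'}(x)\le M_1$. Decomposing $n_v,n_{v'}$ along $x$ and $x^\perp$ gives

$$p_e\le 2M_1^2+\sinh^2(M/2).$$

Finally, $\{1\le y_v\le M_1\}$ has a fundamental domain of bounded diameter for the stabilizer of $v$. The packing bound above therefore bounds the valence. ∎

Fix such a triangulation, with edge set $E$. By (2) and (3), all the auxiliary curves in those formulas have uniformly bounded length on $X_0$.

## 3. Proof of Theorem A

In this section, norms are supremum norms. Constants $C$ depend only on $X_0$, the decomposition and a stated bound $K$.

### Shears and twists

We recall Thurston's shear coordinates ([Th1, §3.4], [Th2]). Spin the edges around the boundary geodesics, in a direction fixed by the boundary orientation. This gives ideal triangles and a shear $s_e$ on each edge. With the appropriate sign convention,

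$$l_v=(Ls)_v:=\sum_{e\text{ ending at }v}s_e,$$

where loops count twice.

Call $s\in\mathbb R^E$ *admissible* if $Ls$ vanishes at cusps and takes a common positive value $l_\alpha$ on the sides of each $\alpha\in\mathcal A$. Gluing ideal triangles with shears $s$ and adding the boundary geodesics gives a marked union of hexagons $Y(s)$. This inverts the spinning construction. Both constructions are local, so they apply to any triangulation of finite valence.

On each boundary geodesic, choose the foot of one orthogonal edge as base point. Regluing $Y(s)$ with twists $t\in\mathbb R^{\mathcal A^\circ}$, measured as signed lengths between base points, gives a marked surface $X(s,t)$. A priori it need not be complete.

Conversely, straightening the curves and arcs in $X\in T_{ls}(X_0)$ determines $(s,t)$ and a local isometry $X(s,t)\to X$ that induces an isomorphism on $\pi_1$. It is an isometry whenever $X(s,t)$ is complete.

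Write $X_0=X(s^0,t^0)$, with the normalization $0\le t_\alpha^0<l_\alpha^0$, and put

$$w_\alpha=\max\{1,|\log l^0_\alpha|\}.$$

**Lemma 2.** *Let $s,s'$ be admissible, with associated vectors $l,p$ and $l',p'$. Put $\eta=\|l-l'\|+\|p-p'\|$.*

*(a) If $\|s\|,\|s'\|\le K$, then $\|l\|,\|p\|\le C$ and $\eta\le C\|s-s'\|$.*

*(b) If $l,l',p,p'$ have norm at most $K$, then $\|s\|\le C$ and $\|s-s'\|\le C\eta$. Moreover, corresponding truncated hexagons are related by $e^{C\eta}$-bi-Lipschitz homeomorphisms that have constant speed on each side.*

*Proof.* (a) The holonomies around the two ends of $e$ are products of boundedly many matrices, each analytic in one shear. So $p_e$ is the absolute value of one of finitely many analytic functions of boundedly many shears. Also, $L$ is a bounded operator. This proves (a).

(b) For a hexagon, the Gram matrix of $n_1,n_2,n_3$ has diagonal entries $a_i^2$ and off-diagonal entries $-p_{ij}$. By (4), its determinant satisfies

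$$a_1^2a_2^2a_3^2-a_1^2p_{23}^2-a_2^2p_{13}^2-a_3^2p_{12}^2-2p_{12}p_{13}p_{23}\le-16.$$

The data $(a_i,p_{ij})$ that occur under the bound $K$ have compact closure. Near any point of this closure, the data thus determine a basis $n_1,n_2,n_3$ up to isometry, and the basis can be chosen smoothly. The same holds for the four vectors of two adjacent lifted hexagons. To obtain open parameter neighbourhoods, we allow small negative $a_i$.

With one choice of sign for all vertices, the spun ideal vertex at $v$ is the eigenline $\ker(n_v\mp a_vI)$. Since $n_v$ is nonzero and traceless, $n_v\mp a_vI$ has rank exactly one, even when $a_v=0$. So the eigenline depends smoothly on the data.

The eigenlines at the two ends of an edge are distinct, since a common eigenline would give $p_e=a_va_{v'}$, contrary to (4). Hence $s_e$, the logarithm of a cross-ratio of four eigenlines, is smooth near the compact set of data. It is therefore bounded and Lipschitz on that set.

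The truncated hexagon is bounded by the lines $\mathbb H^2\cap\operatorname{span}(n_i,n_j)$ and the curves $\{y_i=\frac12\}$. The three lines are distinct, and any two are orthogonal to a common level curve, so they are disjoint. The regions $\{y_i<1\}$ are disjoint from each other and from the opposite lines, and these properties pass to limits.

Thus, near every point of the compact set of data, the truncated hexagons form a smooth family of embedded right-angled curvilinear hexagons. Such a family has smooth local trivializations with constant speed on each side. Cover the compact set by finitely many of them. They give the bound $e^{C\eta}$ for nearby data, and a uniform bound for all other pairs. This proves (b). ∎

Call an admissible $s$ *$K$-controlled* if $\|s\|\le K$ and $|\log(l_\alpha/l_\alpha^0)|\le K$ for all $\alpha\in\mathcal A$. Put

$$\delta(s,s')=\|s-s'\|+\sup_{\alpha\in\mathcal A}|\log(l_\alpha/l_\alpha')|.$$

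**Lemma 3.** *Let $s,s'$ be $K$-controlled and let $t$ be arbitrary. Then $X(s,t)$ is complete, and there is a marking-preserving $e^{C\delta(s,s')}$-bi-Lipschitz map*

$$X(s,t)\longrightarrow X\big(s',(t_\alpha l'_\alpha/l_\alpha)_\alpha\big).$$

*Proof.* Write $\delta=\delta(s,s')$. The maps of Lemma 2 fit together on the complement of the collars. Use the coordinates (1), with $\theta=0$ on a chosen edge, which is the base edge when $v$ is a geodesic.

On the curve $y=\frac12$ we obtain a piecewise affine circle map. Its lift $\psi$ fixes $0$ and satisfies $|\log\psi'|\le C\delta$, so $|\psi(\theta)-\theta|\le C\delta$. Extend it over $\mathcal C_v$ by

$$(y,\theta)\longmapsto\big(y,\ \theta+2y(\psi(\theta)-\theta)\big).$$

The coefficients in (1) for $s$ and $s'$ have ratios $e^{O(\delta)}$, and $(l_v/a_v)(a_v^2+y^2)$ is bounded. In orthonormal frames the differential is therefore triangular, with diagonal entries $e^{O(\delta)}$ and off-diagonal entry $O(\delta)$.

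We obtain an $e^{C\delta}$-bi-Lipschitz map $Y(s)\to Y(s')$ that preserves $\theta$ on every boundary geodesic. It descends to the glued surfaces because their ratios of twist to length agree.

Taking $s'=s^0$ shows that $Y(s)$ is complete. The collars have widths bounded below, so regluing preserves completeness. ∎

The next lemma adapts the twist estimates of [ALPS2, Š].

**Lemma 4.** *Let $s$ be $K$-controlled. Put $\tau=\sup_\alpha|t_\alpha-t'_\alpha|/w_\alpha$ and $d=d_{ls}(X(s,t),X(s,t'))$.*

*(a) We have $d\le C\tau$.*

*(b) If $d_{ls}(X_0,X(s,t))\le K$, then $\tau\le C(e^{2d}-1)$.*

*Proof.* (a) Twisting changes $l_\gamma$ by at most $\sum_\alpha i(\gamma,\alpha)|t_\alpha-t'_\alpha|$. On both surfaces, the collar lemma gives $l_\gamma\ge C^{-1}\sum_\alpha i(\gamma,\alpha)w_\alpha$. This proves (a).

(b) Fix $\alpha\in\mathcal A^\circ$, with sides $v_+,v_-$. We first construct a simple closed curve $\gamma$ that crosses $\alpha$ essentially once or twice, misses the rest of $\mathcal A$, and has $l_\gamma(X_0)\le Cw_\alpha$.

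Choose edges $e_\pm$ from $v_\pm$ to vertices $u_\pm$. If $\{v_+,u_+\}$ meets $\{v_-,u_-\}$, then one or both edges, together with part of a collar boundary if needed, give a simple arc from $v_+$ to $v_-$.

Otherwise, take an essential simple arc from each $v_\pm$ to itself. Use $e_\pm$ if it is a loop. If it is not, follow $e_\pm$ to $\mathcal C_{u_\pm}$, go around that collar, and return. These two arcs can be chosen disjoint.

In either case, close up near $\alpha$. Truncated edges and collar boundaries have bounded length, and the collar of $\alpha$ has width at most $Cw_\alpha$. This gives $\gamma$.

Let $f(u)$ be the length of $\gamma$ after twisting $X(s,t)$ by $u$ along $\alpha$. Twists along the other curves of $\mathcal A$ do not affect it. The function $f$ is convex and $2$-Lipschitz [Ke], and $f(0)\le Cw_\alpha$.

Let $A_{-1},A_0,A_1$ be consecutive lifts of $\alpha$ crossed by a lift of the geodesic $\gamma$. Let $x$ be the crossing point on $A_0$, and let $z_\pm\in A_0$ be the feet of the common perpendiculars to $A_{\pm1}$. Then

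$$\sinh d(x,A_{\pm1})=\sinh d(A_0,A_{\pm1})\cosh d(x,z_\pm).$$

The collar lemma bounds $d(A_0,A_{\pm1})$ below, so $d(x,z_\pm)\le f(u)+C$. The signed distance between the feet has the form $\sigma+u$. Hence $|\sigma+u|\le2f(u)+C$. Applying this at $0$ and at $u$ gives

$$f(u)\ge |u|/2-Cw_\alpha.$$

We can therefore choose a positive integer multiple $u_0\le Cw_\alpha$ of $l_\alpha$ with $f(\pm u_0)\ge f(0)+u_0/4$.

Suppose $\Delta=t'_\alpha-t_\alpha\ge0$. The image of $\gamma$ under a suitable power of the Dehn twist about $\alpha$ has lengths $f(u_0)$ and $f(u_0+\Delta)$ on the two surfaces. By convexity,

$$\Delta/4\le f(u_0+\Delta)-f(u_0)\le(e^{2d}-1)f(u_0)\le Cw_\alpha(e^{2d}-1).$$

For $\Delta<0$, use $-u_0$. ∎

### Independent coordinates

The operator $L:\ell^\infty(E)\to\ell^\infty(V)$ has a bounded right inverse. For each $v$, choose a triangle corner at $v$, with adjacent edges $e,e'$ and opposite edge $e''$. Put

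$$r_v=\tfrac12(\mathbf 1_e+\mathbf 1_{e'}-\mathbf 1_{e''}).$$

Then $Lr_v=\mathbf 1_v$, even if some edges or vertices coincide. Each edge occurs in at most six of the $r_v$. So $Rx=\sum_vx_vr_v$ defines a bounded operator with $LR=I$.

Define

$$\mathcal B=\ker L\oplus\ell^\infty(\mathcal A)\oplus\ell^\infty(\mathcal A^\circ)$$

and

$$F(X)=\left((I-RL)(s-s^0),\ \Big(\log\frac{l_\alpha}{l^0_\alpha}\Big)_\alpha,\ \Big(\frac{t_\alpha-t^0_\alpha}{w_\alpha}\Big)_\alpha\right).$$

This section uses only the bound on the lengths of $\mathcal A$ and the conclusion of Lemma 1. For an upper bounded pants decomposition triangulated by its seams, $\ker L=0$ and $F$ is Šarić's map.

**$F$ is Lipschitz on bounded sets.** Let $X,X'$ be within distance $K$ of $X_0$, with coordinates $(s,t)$ and $(s',t')$. Put $d=d_{ls}(X,X')$.

The curves in (2) and (3) have bounded lengths on both surfaces, and these lengths differ by at most $Cd$. By Lemma 2(b), $s$ and $s'$ are $C$-controlled and $\delta(s,s')\le Cd$. By Lemma 3, $X=X(s,t)$ and $X'=X(s',t')$.

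Lemma 3 also shows that

$$X^*=X\big(s,(t^0_\alpha l_\alpha/l^0_\alpha)_\alpha\big)$$

is within distance $C$ of $X_0$, and hence of $X$. Lemma 4(b) gives $|t_\alpha|\le Cw_\alpha$. Thus $F(X)\in\mathcal B$.

Put $t''_\alpha=t_\alpha l'_\alpha/l_\alpha$ and $X''=X(s',t'')$. Then

$$|t''_\alpha-t_\alpha|\le Cw_\alpha\,\delta(s,s'),\qquad d_{ls}(X,X'')\le C\delta(s,s').\tag{5}$$

Hence $d_{ls}(X'',X')\le Cd$, and Lemma 4(b) gives $|t'_\alpha-t''_\alpha|\le Cw_\alpha d$. Together these estimates give $\|F(X)-F(X')\|\le Cd$.

**$F$ is bijective and $F^{-1}$ is Lipschitz on bounded sets.** A point $(z,x,u)\in\mathcal B$ corresponds to exactly one admissible set of coordinates:

$$l_\alpha=l_\alpha^0e^{x_\alpha},\qquad s=s^0+z+R(l-l^0),\qquad t_\alpha=t^0_\alpha+w_\alpha u_\alpha.$$

Take two points of norm at most $K$, at distance $\varepsilon$ from each other. Their shears are $C$-controlled, their twists are bounded by $Cw_\alpha$, and $\delta(s,s')\le C\varepsilon$. So (5) holds, and $|t'_\alpha-t''_\alpha|\le Cw_\alpha\varepsilon$. With Lemma 4(a), this gives

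$$d_{ls}(X(s,t),X(s',t'))\le C\varepsilon.$$

Taking one point to be $0$ shows that these surfaces belong to $T_{ls}(X_0)$.

**$\mathcal B$ is isomorphic to $\ell^\infty$.** The projection $I-RL$ shows that $\mathcal B$ is a complemented subspace of $\ell^\infty$. Twisting along $k$ disjoint interior geodesics gives a continuous injection $\mathbb R^k\to T_{ls}(X_0)$ for every $k$, so $\mathcal B$ is infinite-dimensional. By Lindenstrauss's theorem [Li2], every infinite-dimensional complemented subspace of $\ell^\infty$ is isomorphic to $\ell^\infty$. This proves Theorem A. ∎

**Corollary 5.** *Assume (U), and let $X=X(s,t)\in T_{ls}(X_0)$.*

1. *$X\in T_{qc}(X_0)$ if and only if $\sup_\alpha|t_\alpha-t_\alpha^0|<\infty$.*
2. *$X\in\overline{T_{qc}(X_0)}$ if and only if $|t_\alpha-t^0_\alpha|=o(|\log l^0_\alpha|)$ as $l_\alpha^0\to0$.*

*Proof.* The surface $X^*$ is bi-Lipschitz to $X_0$ and has bounded twists. A bounded change of twists is realized by a bi-Lipschitz map supported in collars of fixed width. This proves sufficiency in (1).

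Conversely, suppose $X^*\to X$ is quasiconformal. After doubling along the boundary if necessary, it induces a quasisymmetric map of the circle at infinity. Take $A_{-1},A_0,A_1$ as in Lemma 4, and translate $A_1$ by the stabilizer of $A_0$ so that $d(z_+,z_-)\le l_\alpha$ on $X^*$.

On both surfaces, an ideal endpoint of $A_{\pm1}$ projects to $A_0$ within distance $C$ of $z_\pm$. The signed distance between two such projections is the logarithm of a cross-ratio. Quasisymmetry therefore bounds $d(z_+,z_-)$ on $X$, uniformly in $\alpha$. This bounds the twists.

For (2), the closure of $\{u:\sup_\alpha w_\alpha|u_\alpha|<\infty\}$ in $\ell^\infty(\mathcal A^\circ)$ consists of the $u$ with $u_\alpha\to0$ as $w_\alpha\to\infty$. Now apply Theorem A. ∎

## 4. Proof of Theorem B

We place closed surfaces of large systole, slightly modified, inside $X_0$. Their deformations give finite-dimensional families on which $d_{ls}$ is too close to Euclidean to be compatible with the Lipschitz extension property of $\ell^\infty$.

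### The surface

Fix a closed hyperbolic surface of genus two and a nonseparating simple closed geodesic $c$ on it. By residual finiteness, it has finite regular covers $\Sigma_n$ of systole at least $n$ that factor through the mod $n$ homology cover. Let $g_n$ be the genus of $\Sigma_n$.

The preimage of $c$ has at least $n^3$ components, all of equal length. A component $c_n$ is nonseparating and has length $o(g_n)$.

Cut $\Sigma_n$ along $c_n$ and attach a pair of pants $Q_n$ with boundary lengths $l(c_n),l(c_n),1$. The result $S_n$ has genus $g_n$ and one boundary geodesic, of length $1$. The systoles of the $S_n$ have a positive lower bound, since a geodesic crossing a copy of $c_n$ must cross a half-collar lifted from $c$.

On the given topological surface, choose disjoint one-holed tori converging to a nonplanar end, and extend their boundaries to a pants decomposition. Give all cuffs length $1$ and make the isolated planar ends cusps. Replace a subsequence of the tori by the $S_n$.

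The classification of surfaces shows that the topological type is unchanged. The resulting surface $X_0$ is complete by the collar lemma. It is a union of geodesic pairs of pants, so its group is of the first kind.

The injectivity radius is bounded outside the $S_n$, and it is at most $\operatorname{diam}S_n+1$ on $S_n$. The number of length-one cuffs that a path must cross to reach the $j$-th torus tends to infinity with $j$. So a sufficiently sparse subsequence gives the required growth bound.

### A Weil–Petersson estimate

For a closed hyperbolic surface $D$, identify the tangent space $H$ to its Teichmüller space with the tensors $h=\operatorname{Re}\phi$, where $\phi$ is a holomorphic quadratic differential. Write $|h|$ for the pointwise norm and $\|h\|_2$ for the $L^2$ norm. The latter is the Weil–Petersson norm up to a universal factor.

**Lemma 6.** *Suppose $D$ has genus $G$ and injectivity radius at least $\rho>0$. Then every $h\in H$ satisfies*

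$$\|h\|_2\le C(\rho)\sqrt G\,\sup_{\gamma\ \mathrm{simple}}|d\log l_\gamma(h)|.$$

Riera's formula is used for a related gradient bound in [BST].

*Proof.* Fix a simple closed geodesic $\gamma$ and a lift $\tilde\gamma$. Riera's formula [Ri] states that $\|\nabla l_\gamma\|_2^2$ is a universal positive multiple of

$$l_\gamma+\sum_{\gamma'}\mathcal R\big(\cosh d(\tilde\gamma,\gamma')\big),\qquad \mathcal R(u)=u\log\frac{u+1}{u-1}-2>0.$$

The sum is over the other lifts of $\gamma$, modulo the stabilizer of $\tilde\gamma$.

If $d=d(\tilde\gamma,\gamma')\le1$, the points of $\tilde\gamma$ within distance $1$ of $\gamma'$ form an interval of length at most

$$C(1+\log(1/d))\le C\mathcal R(\cosh d).$$

Let $\nu(x)$ count the lifts of $\gamma$ within distance $1$ of a fixed lift of $x$. Unfolding gives

$$\int_\gamma\nu\le C\|\nabla l_\gamma\|_2^2.$$

Partition $D$ into at most $C(\rho)G$ measurable sets $B_j$ of diameter at most $1$. For $x\in\gamma\cap B_j$, we have $\operatorname{length}(\gamma\cap B_j)\le2\nu(x)$. By Cauchy–Schwarz,

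$$l_\gamma^2\le CG\sum_j\operatorname{length}(\gamma\cap B_j)^2\le CG\,\|\nabla l_\gamma\|_2^2.\tag{6}$$

Thurston [Th2, Theorem 5.1] proved that $\lambda\mapsto d\log l_\lambda$ embeds projective measured lamination space as the boundary of a convex neighbourhood of $0$ in $H^*$. Simple closed curves are dense in that space. So we may choose $\gamma$ with $dl_\gamma(h)\ge\frac12\|\nabla l_\gamma\|_2\|h\|_2$. Now apply (6). ∎

### Restricting and doubling

Fix an arbitrary $X\in T_{ls}(X_0)$. From now on, constants $C$ may depend on $X$ but not on $n$ or on the parameter $r$ below. Neighbourhoods may depend on both.

Let $S\supset Q$ be the geodesic subsurfaces of $X$ corresponding to $S_n\supset Q_n$. Put $\beta=\partial S$ and $g=g_n$. Let $D$ be the double of $S$. It has genus $2g$ and injectivity radius at least $1/C$.

Restriction to $S_n$ followed by doubling defines a map $P:T_{ls}(X_0)\to T(D)$. Choose a smooth chart $\kappa$ from a neighbourhood of $D$ in $T(D)$ to $H$, with $\kappa(D)=0$ and derivative the identity.

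**Lemma 7.** *The map $\kappa\circ P$ is defined and $C\sqrt g$-Lipschitz on a neighbourhood of $X$.*

*Proof.* By [LPST, §2.1], the supremum of the length ratios of simple closed curves on two doubled surfaces equals the supremum over simple closed curves and essential simple orthogeodesic arcs on their halves.

Consider two surfaces within distance $1$ of $X$ and at distance $d$ from each other. On both, $1/C\le l_\beta\le C$. For an essential simple arc $e$ in $S$, formula (3) reads

$$\sinh^2(l_e/2)=\frac{c_{\gamma_1}^2+c_{\gamma_2}^2+2c_{\gamma_1}c_{\gamma_2}c_\beta}{\sinh^2(l_\beta/2)}.$$

It implies $l_{\gamma_1}+l_{\gamma_2}+l_\beta\le Cl_e$. Taking logarithms shows that $l_e$ is a $C$-Lipschitz function of these three lengths. So $l_e$ changes by at most $Cl_ed$. Thus $P$ is $C$-Lipschitz near $X$ for the length spectrum metrics.

By Lemma 6 and compactness of the unit sphere of $H$, there are finitely many curves $\gamma_j$ with

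$$\|h\|_2\le C\sqrt g\,\max_j|d\log l_{\gamma_j}(h)|\qquad(h\in H).$$

Their length functions are smooth, so $\kappa$ is $C\sqrt g$-Lipschitz for $d_{ls}$ near $D$. ∎

### Many deformations that barely change lengths

**Lemma 8.** *Fix $r\ge1$. For all sufficiently large $n$, there are a subspace $W\subset H$ with $\dim W\ge g$ and a map $\Theta$ from a neighbourhood of $0$ in $W$ to $T_{ls}(X_0)$ such that*

$$\Theta(0)=X,\qquad\operatorname{Lip}\Theta\le Cr^{-1/2},\qquad\kappa P\Theta(h)=h+o(\|h\|_2).$$

*Proof.* **The subspace.** The tensors in $H$ invariant under the reflection of $D$ form a space of dimension $6g-3$.

The $1$-neighbourhood of $Q$ in $D$ has area at most $2\pi+\sinh(1)\,l(\partial Q)=o(g)$. By the lower bound on the injectivity radius, $Q$ is covered by $o(g)$ unit balls.

Let $W$ consist of the invariant tensors $k=\operatorname{Re}\phi$ such that $dl_\beta(k)=0$ and $\phi$ vanishes to order at least $j$ at the centres of these balls. The integer $j=j(r)$ is chosen as follows.

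The mean value inequality gives $\sup|k|\le C\|k\|_2$. Lift to the unit disc with one of the centres at $0$. Put $\rho_1=\tanh((r+2)/2)$ and fix $\rho_2\in(\rho_1,1)$. Schwarz's lemma gives

$$|k(z)|\le C(1-\rho_2^2)^{-2}(\rho_1/\rho_2)^j\|k\|_2\qquad(|z|\le\rho_1).$$

We can thus choose $j$, independently of $n$, so that every $k\in W$ satisfies

$$|k|\le r^{-1/2}\|k\|_2\quad\text{within distance }r+1\text{ of }Q.\tag{7}$$

We have imposed $o(g)$ linear conditions, so $\dim W\ge g$ for large $n$.

Simple closed curves in $S\setminus Q$ that are noncontractible have length at least $n/C$. For large $n$, every point of $S$ at distance greater than $r+1$ from $Q$ is therefore the centre of an embedded disc of radius $r+1$ in $S$.

**The deformation.** Let $m$ be the metric of $D$. For a small invariant tensor $h\in H$, take the hyperbolic metric conformal to $m+h$. It is reflection invariant and depends smoothly on $h$. Its derivative at $0$ in the direction $h$ is $h$, since a trace-free divergence-free tensor preserves curvature to first order [Tr].

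The gradient $\nabla l_\beta$ is invariant and nonzero. By the implicit function theorem, we can correct each small $h\in W$ by a multiple of this gradient of size $O(\|h\|_2^2)$ so that $l_\beta$ stays exactly constant. Call the resulting metric $m_h$. The curve $\beta$ remains geodesic, since it is the fixed set of the reflection.

Use Fermi coordinates $(\rho,\theta)$ for $m$ on a collar of $\beta$ in $S$ of fixed width, with $\theta$ the arclength on $\beta$. Let $\psi_h$ be the reparametrization of $\beta$ that fixes $0$ and pulls $m_h$-arclength back to $m$-arclength. Using a fixed cutoff $\chi$ with $\chi(0)=1$, extend it to a diffeomorphism of $S$ by

$$\Psi_h(\rho,\theta)=\big(\rho,\ \theta+\chi(\rho)(\psi_h(\theta)-\theta)\big).$$

Let $\hat m_h$ equal $\Psi_h^*m_h$ on $S$ and the original metric on $X\setminus S$. The pieces are glued isometrically along a geodesic. They define a complete marked hyperbolic surface $\Theta(h)$, bi-Lipschitz to $X$. Since $P\Theta(h)=[m_h]$, we have $\kappa P\Theta(h)=h+o(\|h\|_2)$.

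On $S$, the derivative of $\hat m_h$ at $0$ in the direction $k\in W$ is $k+\mathcal L_\xi m$, where

$$\xi=-\tfrac12\chi(\rho)\left(\int_0^\theta k(\partial_\theta,\partial_\theta)\big|_\beta\right)\partial_\theta.$$

By (7), $|\mathcal L_\xi m|\le C\sup_\beta|k|\le Cr^{-1/2}\|k\|_2$. Since $S$ is compact and the family is smooth, all sufficiently small $h,h'\in W$ satisfy

$$|\hat m_{h'}-\hat m_h|\le|k|+Cr^{-1/2}\|k\|_2\quad\text{on }S,\qquad k=h'-h.\tag{8}$$

The difference vanishes outside $S$. We may also assume that all these metrics are $2$-bi-Lipschitz to that of $X$.

**The length estimate.** Let $\gamma$ be a closed geodesic for $\hat m_h$. Measure lengths, distances and integrals in the original metric of $X$, and extend $|k|$ by zero outside $S$. We claim that every subarc $I$ of length $r$ in a lift of $\gamma$ satisfies

$$\int_I|k|\le C\sqrt r\,\|k\|_2.\tag{9}$$

If every point of $I$ lying over $S$ projects within distance $r+1$ of $Q$, this follows from (7).

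Otherwise, the unit neighbourhood of $I$ lies in a disc that embeds in $S$. The mean value inequality gives

$$|k(z)|^2\le C\int_{B(z,1)}|k|^2\qquad(z\in I).$$

The lift of $\gamma$ is a uniformly bi-Lipschitz line, so it meets each unit disc in length at most $C$. Integrating over $I$ gives $\int_I|k|^2\le C\|k\|_2^2$. Cauchy–Schwarz now proves (9).

Average (9) over the starting point of $I$ through one period of the lift. This gives

$$\int_\gamma|k|\le Cr^{-1/2}\|k\|_2\,l_\gamma(\Theta(h)).$$

By (8),

$$l_\gamma(\Theta(h'))\le\big(1+Cr^{-1/2}\|h'-h\|_2\big)\,l_\gamma(\Theta(h)).$$

Exchanging $h$ and $h'$ proves the Lipschitz bound. ∎

### The obstruction

The last lemma is a form of the classical lower bound for the projection constant of Euclidean space, combined with Lindenstrauss's idea of linearizing Lipschitz projections [Li1].

**Lemma 9.** *Let $W$ be a Euclidean space of dimension $N$, and let $u_1,\dots,u_J$ be unit vectors in $W$. Define $\iota:W\to\ell_J^\infty$ by $\iota h=(\langle h,u_j\rangle)_j$. Suppose $f$ is a Lipschitz map from a neighbourhood of $0$ in $\ell_J^\infty$ to $W$ with $f(\iota h)=h+o(\|h\|_2)$. Then*

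$$\operatorname{Lip}f\ge\sqrt{N/(2\pi)}.$$

*Proof.* Choose a small sphere about $0$ in $W$, and then a mollification $\tilde f$ of $f$, so that $\langle\tilde f(\iota h),h\rangle\ge\frac12\|h\|_2^2$ on that sphere. By the divergence theorem, the derivative $A$ of $\tilde f$ at some point satisfies $\operatorname{tr}(A\iota)\ge N/2$. Also $\|A\|\le\operatorname{Lip}f$.

Let $b_j$ be the columns of $A$. Then

$$N/2\le\sum_j\langle b_j,u_j\rangle\le\sum_j\|b_j\|_2.$$

For a standard Gaussian vector $\zeta$ in $W$,

$$\sqrt{2/\pi}\sum_j\|b_j\|_2=\mathbb E\sum_j|\langle b_j,\zeta\rangle|\le\|A\|\,\mathbb E\|\zeta\|_2\le\|A\|\sqrt N.$$

Combining the two inequalities proves the lemma. ∎

*Proof of Theorem B.* Suppose $\Phi$ maps an open neighbourhood $U$ of $X$ homeomorphically onto an open subset of $\ell^\infty$, with $\Phi$ and $\Phi^{-1}$ both $\Lambda$-Lipschitz.

Fix $r$, and take $n,W,\Theta$ from Lemma 8. Choose $\iota$ as in Lemma 9, using a fine enough net of unit vectors that $\|\iota h\|_\infty\ge\frac12\|h\|_2$.

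The map $\iota h\mapsto\Phi\Theta(h)$, defined for small $h$, is $C\Lambda r^{-1/2}$-Lipschitz. Apply McShane's extension theorem in each coordinate to extend it to a map $\Gamma:\ell_J^\infty\to\ell^\infty$ with the same constant. Near $0$, its values lie in the open set $\Phi(U)$.

Let $\pi_W:H\to W$ be the orthogonal projection. Near $0$, define

$$f=\pi_W\circ\kappa\circ P\circ\Phi^{-1}\circ\Gamma.$$

By Lemma 8, $f(\iota h)=h+o(\|h\|_2)$. Since $\dim W\ge g$, Lemmas 9 and 7 give

$$\sqrt{g/(2\pi)}\le\operatorname{Lip}f\le C\Lambda^2\sqrt{g/r}.$$

Thus $\sqrt r\le C\Lambda^2$, with $C$ independent of $r$. This is false for large $r$. Since $X\in T_{ls}(X_0)$ was arbitrary, Theorem B follows. ∎
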